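\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\Quad{{\mathbf Q}}
\def\Oc{{\mathcal O}}
\def\Xc{{\mathcal X}}
\def\irr{{\mathrm{irr}}}
\def\cb{{\mathrm{CB}}}
\def\Gr{{\mathrm{Gr}}}
\def\Fano{{\mathrm{Fano}}}
\def\dra{\dashrightarrow}

\title[The degree of irrationality of hypersurfaces]{The degree of irrationality of hypersurfaces in Fano varieties: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
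\maketitle

\section*{Introduction}

For a complex variety $X$ of dimension $n$, the smallest degree attained by a dominant rational map
$$
\phi\colon X\dra \PP^n
$$
is called the \textit{degree of irrationality}, $\irr(X)$. Stapleton and Ullery (\cite{SU}) determined it for hypersurfaces of large degree in several Fano varieties. This paper gives a simpler proof of their main theorem, Theorem A below. The same argument proves their Theorems D and E, and a separate section covers Theorems B and C.

The model for these results is the equality $\irr(X)=d-1$ for a very general hypersurface $X\subset\PP^{n+1}$ of degree $d\ge 2n+1$. It was conjectured by Bastianelli, Cortini, and De Poi (\cite{BCD}) and established by Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery (\cite{BDELU}). The method of \cite{BDELU} is the one used in \cite{Thesis,SU}, surveyed by Chen and Martin (\cite{CM}), and recently applied to covering gonality by Hiault (\cite{Hiault}). In an arbitrary smooth ambient variety, Levinson, Stapleton, and Ullery (\cite{LSU}) computed $\irr(X)$ up to a bounded error.

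\begin{thmA}
Let $\Quad\subset\PP^{n+2}$ be a smooth quadric, with $n\ge 1$. For $d\ge 2n$, a very general $X\in|\Oc_\Quad(d)|$ has $\irr(X)=d$.
\end{thmA}

The next two statements concern ambient varieties in which conics take the place of lines.

\begin{thmB}
Let $Z\subset\PP^{n+2}$ be a smooth cubic and let $X\in|\Oc_Z(d)|$ be smooth.
\begin{enumerate}
\item Suppose $n=2$ and $d\ge 8$. Then $\irr(X)=2d-2$ if there is a line on $X$, and $\irr(X)=2d$ if there is none. Every map of degree $\irr(X)$ is birationally equivalent to a projection from a line of $Z$.
\item Suppose $n=3$ and $d\ge 13$. If $X$ is very general, then $\irr(X)=2d$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $Z\subset\PP^5$ be a smooth complete intersection of two quadrics, and let $X\in|\Oc_Z(d)|$ be smooth, with $d\ge 8$. Then
$$
\irr(X)=\begin{cases}
2d-2&\text{if there is a plane conic on $X$,}\\
2d-1&\text{if there is a line but no plane conic on $X$,}\\
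2d&\text{if there is neither.}
\end{cases}
$$
Every map of degree $\irr(X)$ is birationally equivalent to a projection from a plane lying on a quadric of the pencil $|I_Z(2)|$.
\end{thmC}

The last two statements come out in a slightly wider range than in \cite{SU}, where the hypotheses are $d\ge 3m-5$ and $\min\{d_i-m_i-1\}\ge\max\{m_i\}$.

\begin{thmD}
Let $2\le k\le m-2$. For $d\ge 2m-2$, a very general hypersurface $X\subset\Gr(k,m)$ of Pl\"ucker degree $d$ has $\irr(X)=d$.
\end{thmD}

\begin{thmE}
Let $X\subset\PP^{m_1}\times\cdots\times\PP^{m_k}$ be a very general hypersurface of multidegree $(d_1,\dots,d_k)$, with $k\ge 2$. If $\min\{d_i-m_i-1\}\ge\max\{m_i\}-1$, then $\irr(X)=\min\{d_i\}$.
\end{thmE}

Our proof of Theorem A begins as in \cite{BCD}. The trace of a holomorphic form along a map to $\PP^n$ is zero, and this forces the fibers of a map of degree less than $d$ to lie on lines. Each line meets $X$ in a few \textit{residual} points. From here the known proof shows that the lines form a congruence of order one, estimates the ramification of the congruence along the residual points, bounds the covering gonality of subvarieties of $X$, and compares the resulting inequalities. The last steps differ for quadrics, Grassmannians, and products, and for products they rely on the theorem of \cite{BDELU} as well.

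We replace all of these steps by taking one more trace. As $X$ varies, the residual points sweep out a subvariety of the universal hypersurface, say of codimension $e$. Contracting a canonical form with $e$ twisted vector fields gives a top-degree form on this subvariety. In the usual argument each contraction uses up one copy of $\Oc(1)$, so that $e$ fewer points can be separated, and the ramification estimate is needed to make up for this loss. Our observation is that there need be no loss: \textit{each vector field can itself be chosen to vanish at a residual point}. This gives a form which vanishes at all residual points of a line but one, so its trace cannot be zero.

The vector fields come from the method of Clemens, Ein, and Voisin (\cite{Clemens,Ein,Voisin}), and we construct them directly. Comparing ideals of lines with the tangent space of a family of subvarieties is also an idea of Voisin, developed by Pacienza (\cite[\S3]{Pacienza}). What appears to be new is the use of the zeros of the vector fields, together with the dimension count that makes it possible.

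Sections 1 and 2 contain the whole proof of Theorems A, D, and E. Section 3 proves Theorems B and C. There the outline is that of \cite{SU}, with two shortcuts: the Rado--Horn theorem replaces the two inductions in \cite[Thm.~1.9]{SU}, and a trace replaces the study of rational curves on Kummer varieties. No result of \cite{BCD,BDELU,Thesis,SU} is assumed.

\section{Background}

The three facts in this section are known, and we include short proofs. The first goes back to Mumford (\cite{Mumford}). The other two are \cite[Prop.~2.3 and Lem.~2.4]{BCD}.

\begin{lemma}\label{trace}
Let $\Xc\to S$ be a projective morphism of smooth varieties. Let $E$ be a finite \'etale cover of a dense open set $U\subset S\times\PP^n$, and let $h\colon E\to\Xc$ be a morphism over $S$. If $\eta$ is a regular $q$-form on $\Xc$ with $q>\dim S$, then
$$
\sum_{x\in E_u}(h^*\eta)_x=0\qquad\text{for every }u\in U,
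$$
where each $T_xE$ is identified with $T_uU$.
\end{lemma}

\begin{proof}
Extend $E$ to a normal finite cover of $S\times\PP^n$. After removing a subset of codimension at least two from $S\times\PP^n$, the map $h$ is regular on this cover, and the cover has the local analytic form $(t_1,t_2,\dots)\mapsto(t_1^a,t_2,\dots)$. Summing a holomorphic form over the sheets leaves only its invariant terms, which involve $t_1$ through $t_1^a$ and $d(t_1^a)$. Thus the sum is holomorphic, and by Hartogs' theorem it extends to a regular $q$-form on $S\times\PP^n$. Every such form is pulled back from $S$, and so is zero.
\end{proof}

\begin{definition}
A finite set $\xi$ satisfies the \textit{Cayley--Bacharach condition} for a line bundle if no section is nonzero at exactly one point of $\xi$. For a subset of a projective space $\PP$ and the bundle $\Oc_\PP(p)$, $p\ge 0$, we call this condition $\cb(p)$.
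\end{definition}

\begin{corollary}\label{CB}
Let $X\subset\PP$ be a smooth projective $n$-fold with $\omega_X(-p)$ globally generated. Let $E\subset\PP^n\times X$ be an irreducible $n$-fold dominating both factors, such as the graph of a dominant map $X\dra\PP^n$. Then a general fiber $\xi\subset X$ of $E\to\PP^n$ satisfies the Cayley--Bacharach condition for $\omega_X$, and hence $\cb(p)$.
\end{corollary}

\begin{proof}
Both projections are \'etale along a general fiber, so the first claim is Lemma \ref{trace} with $S$ a point. For the second, multiply by a section of $\omega_X(-p)$ with no zero on $\xi$.
\end{proof}

\begin{lemma}\label{collinear}
A set $\xi$ of $r\ge 1$ points satisfying $\cb(p)$ has $r\ge p+2$. If $r\le 2p+1$, the points are collinear.
\end{lemma}

\begin{proof}
Fix $x\in\xi$. The other points cannot be covered by $p$ hyperplanes missing $x$, so $r-1>p$. Now let $r\le 2p+1$, and list the other points as $x_1,\dots,x_{r-1}$ so that those on a common line through $x$ are consecutive. Suppose each such line carries at most $p$ of them. Then for $1\le i\le p$ some hyperplane missing $x$ contains $x_i$ and, if it exists, $x_{i+p}$. This is impossible. Hence every point of $\xi$ is on a line containing at least $p+2$ points of $\xi$. Two distinct such lines would contain at least $2p+3$ points.
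\end{proof}

\section{Hypersurfaces in quadrics, Grassmannians, and products of projective spaces}

In this section we prove Theorems A, D, and E together. Let $Z\subset\PP$ be the ambient variety in its standard embedding, let $\dim Z=n+1$, and let $X\in|L|$ be smooth. We use the following notation, with $d=\min\{d_i\}$ in the last row.
$$
\begin{array}{c|c|c|c}
Z&L&\nu&p\\ \hline
\Quad&\Oc(d)&n-1&d-n-1\\
\Gr(k,m)&\Oc(d)&m-2&d-m\\
\prod\PP^{m_i}&\Oc(d_1,\dots,d_k)&\max\{m_i\}-1&\min\{d_i-m_i-1\}
\end{array}
$$
In each theorem, the hypothesis on the degree says exactly that
$$
p\ge\nu.
$$
We need only these standard facts.
\begin{enumerate}
\item[(a)] $Z$ is cut out by quadrics. It is homogeneous under a group $G$ (namely $\mathrm{SO}_{n+3}$, $\mathrm{SL}_m$, or $\prod\mathrm{SL}_{m_i+1}$) whose action lifts to $L$.
\item[(b)] The lines in $Z$ through a point form a family of dimension $\nu$, and $\nu<n$. Every line $\ell\subset Z$ has $L\cdot\ell\ge d$ and $-K_Z\cdot\ell\le\nu+2$.
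\item[(c)] $\omega_Z\otimes L(-p)$ is globally generated, and $d\le p+\nu+2$.
\item[(d)] A section of $L$ vanishing at $w\in Z$ is a sum of products $bg$, where $b$ is a linear form vanishing at $w$ and $g\in H^0(L(-1))$.
\end{enumerate}
For (d), take $w$ to be a coordinate point and expand the section in monomials. By (c) and adjunction, $\omega_X(-p)$ is globally generated. In particular $X$ is not uniruled.

We first give the upper bound.

\begin{lemma}\label{upper}
$\irr(X)\le d$.
\end{lemma}

\begin{proof}
There is a chart $\CC\times\CC^n\subset Z$, with coordinates $(t,y)$, in which fixing $y$ gives a line of $L$-degree $d$. On the quadric $x_0x_1=x_2x_3+x_4^2+\cdots+x_{n+2}^2$, take $x_0=1$ and $t=x_2$. On the Grassmannian, take $t$ to be one matrix entry in a standard chart. On a product, take $t$ to be an affine coordinate on a factor with $d_i=d$. Translate $X$ by $G$ so that it misses the point at infinity of one of these lines. Its equation then has degree $d$ in $t$, so $y\colon X\dra\CC^n$ has degree $d$.
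\end{proof}

Next we attach residual points to any map of smaller degree.

\begin{lemma}\label{residual}
Suppose $\phi\colon X\dra\PP^n$ is dominant of degree $\delta<d$. Then a general fiber $\xi_y$ spans a line $\ell_y\subset Z$ not contained in $X$, and $y\mapsto\ell_y$ is generically finite. The effective divisor $R_y=X|_{\ell_y}-\xi_y$ satisfies $1\le\deg R_y\le\nu$.
\end{lemma}

\begin{proof}
We have $\delta\le p+\nu+1\le 2p+1$. By Corollary \ref{CB} and Lemma \ref{collinear}, the fiber is collinear and $\delta\ge p+2$. These two inequalities force $\delta\ge 3$, so $\ell_y\subset Z$ by (a). Since $X$ is not uniruled, a general $\ell_y$ meets $X$ in a finite set, and so contains only finitely many fibers.

Sections of $\omega_Z\otimes L$ cut out a complete linear series on $\ell_y$, so the Cayley--Bacharach condition for $\omega_X$ gives $\delta\ge(K_Z+L)\cdot\ell_y+2$. By (b), the number $\deg R_y=L\cdot\ell_y-\delta$ lies between $1$ and $\nu$.
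\end{proof}

Now we let $X$ vary. Put $V=H^0(Z,L)$, and let $S$ be an irreducible variety with an \'etale map to the open set of $V$ parameterizing smooth hypersurfaces. Let
$$
\Xc\subset S\times Z
$$
be the corresponding family. The tangent bundle of $S$ is trivial with fiber $V$, so $\omega_\Xc$ is the pullback of $\omega_Z\otimes L$.

Fix $(s,w)\in\Xc$, write $T=T_{(s,w)}\Xc$, and trivialize $\Oc(1)$ at $w$. The kernel of $T\to T_wZ$ is the space $V_w\subset V$ of sections vanishing at $w$. The action of $G$ on the universal hypersurface in $V\times Z$ gives vector fields, which lift to $\Xc$. Their values at $(s,w)$ form a subspace $\mathfrak g\subset T$ mapping onto $T_wZ$. Thus $T=\mathfrak g+V_w$. For a line $\ell\subset\PP$ through $w$, let $I_\ell$ be the space of linear forms vanishing on $\ell$, and set
$$
A_\ell=\mathfrak g+I_\ell\cdot H^0(L(-1))\subset T.
$$

\begin{lemma}\label{fields}
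\begin{enumerate}
\item Given $z\in\ell\setminus\{w\}$, every vector in $A_\ell$ is the value at $(s,w)$ of a section of $T_\Xc(1)$ which vanishes at all points of $\Xc$ over $z$.
\item If $\ell\ne\ell'$ are lines through $w$, then $A_\ell+A_{\ell'}=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a linear form $a$ with $a(w)=1$ and $a(z)=0$. For a vector in $\mathfrak g$, multiply the corresponding vector field by $a$. For a product $bg$ with $b\in I_\ell$ and $g\in H^0(L(-1))$, consider
$$
v(x)=\big(a(x)\,b-b(x)\,a\big)\,g\in V.
$$
This expression is linear in $x$, and $v(x)$ is a section of $L$ vanishing at $x$. So $v$ defines a section of $T_\Xc(1)$. It has $v(w)=bg$ and $v(z)=0$.

(2) The space $I_\ell+I_{\ell'}$ consists of all linear forms vanishing at $w$. By (d), $A_\ell+A_{\ell'}=\mathfrak g+V_w$.
\end{proof}

\begin{proof}[Proof of Theorems A, D, and E]
By Lemma \ref{upper}, we must exclude maps of degree less than $d$ on a very general $X$. Their graphs are parameterized by countably many varieties. So if the theorem fails, there is a family $\Xc\to S$ as above with a rational map $\Xc\dra S\times\PP^n$ over $S$, dominant of degree less than $d$. Lemma \ref{residual} gives lines $\ell_u$ and divisors $R_u$ for $u=(s,y)$ in a dense open set $U\subset S\times\PP^n$.

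Choose an irreducible component $E$, dominating $U$, of $\{(u,w)\mid w\in\mathrm{Supp}\,R_u\}$. Define
$$
h\colon E\to\Xc,\qquad (s,y,w)\mapsto(s,w).
$$
Let $W$ be the closure of $h(E)$, and let $e$ be its codimension in $\Xc$. After shrinking $U$, the map $u\mapsto(s,\ell_u)$ has finite fibers, $E\to U$ is finite \'etale of some degree $c\le\nu$, and $h$ is a submersion to the smooth locus of $W$.

Fix $(s,w)\in h(E)$, and let $T'\subset T$ be the tangent space of $W$ there. As $\dim E=\dim\Xc$, the fiber $h^{-1}(s,w)$ has dimension $e$. It gives an $e$-dimensional family of lines through $w$, so $e\le\nu$ by (b). In particular
$$
e\le p\qquad\text{and}\qquad\dim W=\dim S+n-e>\dim S.
$$

We claim that some line $\ell$ in this family satisfies
\begin{equation}\label{good}
A_\ell+T'=T.
\end{equation}
Indeed, the hyperplanes of $T$ containing $T'$ form a $\PP^{e-1}$, which is empty if $e=0$. By Lemma \ref{fields}(2), each of them contains $A_\ell$ for at most one $\ell$. So the lines violating \eqref{good} form a family of dimension less than $e$.

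Choose $u=(s,y)$ such that $(u,w)\in E$ and $\ell_u$ satisfies \eqref{good}. Let $w,w_1,\dots,w_{c-1}\in\ell_u$ be the points of $E_u$. By \eqref{good} and Lemma \ref{fields}(1), and because $c-1\le p$, we can choose $p$ sections
$$
v_1,\dots,v_e\in H^0(T_\Xc(1)),\qquad a_{e+1},\dots,a_p\in H^0(\Oc_\PP(1))
$$
with the following properties: the $v_i(s,w)$ form a basis of $T/T'$, the $a_i(w)$ are nonzero, and for $i\le c-1$ the $i$th section in the list vanishes at $(s,w_i)$. By (c) there is a section $\sigma$ of $\omega_\Xc(-p)$ which is nonzero at $(s,w)$. The contraction
\begin{equation}\label{form}
\eta=a_{e+1}\cdots a_p\;\iota_{v_1}\cdots\iota_{v_e}\sigma
\end{equation}
is an untwisted regular form on $\Xc$ of degree $\dim W>\dim S$. It is nonzero on $T'$, and it vanishes at each $(s,w_i)$. Therefore $h^*\eta$ is nonzero at exactly one point of $E_u$, contradicting Lemma \ref{trace}.
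\end{proof}

\section{Hypersurfaces in cubics and in the intersection of two quadrics}

Let $X\subset Z$ be as in Theorem B or C, and let $n=\dim X$. Then $\omega_X=\Oc_X(p)$ with $p=d-n$, and the hypotheses give $p\ge 6$ and $2d\le 3p-1$. We use the following classical facts about $Z$ and its variety of lines $\Fano(Z)$.
\begin{enumerate}
\item[(i)] If $n=2$, then $Z$ contains no plane, and $\Fano(Z)$ is a surface which embeds in an abelian variety (\cite{CG}, \cite[Ch.~5]{Huy}, \cite[Thm.~5]{NR}).
\item[(ii)] A smooth cubic fourfold contains finitely many planes, and its variety of lines is a smooth projective fourfold with a holomorphic symplectic form (\cite[Ch.~6]{Huy}, \cite{BD}).
\item[(iii)] In the $(2,2)$ case, the pairs consisting of a quadric $Q\in|I_Z(2)|$ and a connected component of its variety of planes form a smooth curve of genus two. Each such component is a $\PP^3$. Its members through a smooth point of $Q$ form a line in $\PP^3$. Each hyperplane of $\PP^3$ consists of the members meeting some fixed plane $P\subset Q$ in at least a line (\cite{Reid}, \cite[Ch.~6]{GH}).
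\end{enumerate}

By a \textit{center} we mean a line $P\subset Z$ in the cubic case, and a plane $P$ on a quadric of $|I_Z(2)|$ in the $(2,2)$ case. The upper bounds come from the projections $\pi_P\colon X\dra\PP^n$.

\begin{lemma}\label{centers}
In the cubic case, $\deg\pi_P=2d$ if $P\not\subset X$, and $\deg\pi_P=2d-2$ if $n=2$ and $P\subset X$. In the $(2,2)$ case, $\deg\pi_P=2d-j$, where $j\le 2$ is the degree of the largest effective divisor $\Gamma$ of $P$ contained in $X$.
\end{lemma}

\begin{proof}
A finite base scheme which is a local complete intersection lowers the degree of a map by its length. This gives $3d-d$ in the first case. Now let $n=2$, and let $H$ be the hyperplane class. By adjunction, a plane curve of degree $j$ on $X$ has self-intersection $j(j-1-d)$. So in the second case the degree is $(H-P)^2=2d-2$.

In the last case, $P\cap X$ is defined in $P$ by a nonzero quadratic form and a form of degree $d$, and their greatest common divisor defines $\Gamma$. After removing the fixed part $\Gamma$, the base scheme is a complete intersection of length $(2-j)(d-j)$. The degree is $(H-\Gamma)^2-(2-j)(d-j)=2d-j$.
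\end{proof}

From now on, $\phi\colon X\dra\PP^n$ is a dominant map of degree $\delta\le 2d$, with general fiber $\xi_y$. The next lemma is a case of \cite[Thm.~1.9]{SU}, later extended by Picoco (\cite[Thm.~3.1]{Picoco}). We deduce it from the Rado--Horn theorem (\cite{Horn,Rado}): \textit{a finite family of vectors can be partitioned into $p$ linearly independent subfamilies if, for every $j$, each $j$-dimensional subspace contains at most $jp$ of them}. Nagel and Trok (\cite{NT}) use such partitions in a similar way to bound regularity.

\begin{lemma}\label{conic}
The fiber $\xi_y$ lies on a curve $C_y\subset Z$ which is a line, a pair of lines, or a smooth conic whose plane is not in $Z$. Each component contains at least $p$ points of $\xi_y$. If $C_y$ is not a line, then $\delta\ge 2p+2$.
\end{lemma}

\begin{proof}
The set $\xi=\xi_y$ satisfies $\cb(p)$ and has at most $3p-1$ points. Its points off a hypersurface of degree $a\le p$ satisfy $\cb(p-a)$. In particular, its points off a line or a plane satisfy $\cb(p-1)$. If some line contains at least $p$ points of $\xi$, then at most $2p-1$ remain. By Lemma \ref{collinear}, either none remain, or at least $p+1$ remain and they are collinear.

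Suppose instead that every line contains fewer than $p$ points. Project from $x\in\xi$, and represent the images of the other points by vectors. A partition into $p$ independent subfamilies would give $p$ hyperplanes covering $\xi\setminus\{x\}$ and missing $x$. So the Rado--Horn condition fails, and it can fail only for $j=2$. Hence some plane $\Pi$ contains at least $2p+2$ points. Fewer than $p+1$ lie off $\Pi$, so none do.

A general fiber avoids the finitely many planes in $Z$. Thus $\Pi\not\subset Z$, and $\xi$ lies on a cubic curve $D\subset\Pi$, possibly degenerate. If $D$ were integral, then $\omega_D\cong\Oc_D$ and $\delta<3p$ would give $H^1(D,I_{\xi/D}(p))=0$, contradicting $\cb(p)$. So $D$ is a line plus a conic. The points off the conic satisfy $\cb(p-2)$ and number fewer than $p$, so there are none. The conic is smooth, since it carries at least $2p+2$ points.

In all cases $C_y\subset Z$ by B\'ezout's theorem. The last assertion follows from Lemma \ref{collinear}.
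\end{proof}

The curve $C_y$ is determined by $\xi_y$, so it depends rationally on $y$. As $X$ is not uniruled, it contains no component of a general $C_y$. Hence $y\mapsto C_y$ is generically finite. When $\deg C_y=2$ it is generically injective, because $2\delta>2d=C_y\cdot X$.

\begin{lemma}\label{smoothconic}
If $n=2$, then $C_y$ is a smooth conic, and so $\delta\ge 2d-2$.
\end{lemma}

\begin{proof}
Otherwise write $C_y=\ell_1(y)\cup\ell_2(y)$ locally in $y$, allowing $\ell_1=\ell_2$. View the $\ell_i$ as maps to the abelian variety in (i). Their sum is a rational map from $\PP^2$, hence constant. So $\ell_1^*\eta=\ell_2^*\eta$ for every invariant $2$-form $\eta$, and Lemma \ref{trace} gives $\ell_1^*\eta=0$. Thus $\ell_1$ has rank at most one. Since $\ell_1$ determines $\ell_2$, this contradicts generic finiteness.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) The plane of $C_y$ meets $Z$ in $C_y$ and a line. By (i), this line $P$ does not depend on $y$. So $\pi_P$ is constant on the general fibers of $\phi$, and $\pi_P=\rho\circ\phi$ for a rational map $\rho$. Since $\deg\pi_P\le 2d<2\delta$, the map $\rho$ is birational. Lemma \ref{centers} now gives $\irr(X)$.

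(2) Lemma \ref{centers} gives $\irr(X)\le 2d$. Suppose $\delta<2d$. No rational map $\PP^3\dra\Fano(Z)$ is generically finite, because the symplectic form pulls back to zero. So $\deg C_y=2$, and the residual cycle $R_y=C_y\cdot X-\xi_y$ has degree between $1$ and $2d-(2p+2)=4$.

We claim that no point $w$ lies on every general $C_y$. Suppose one does. The tangent hyperplane of $Z$ at $w$ misses a general fiber, and it contains every line of $Z$ through $w$. So $C_y$ is a smooth conic, and its plane is not tangent to $Z$ at $w$. The residual line in this plane therefore misses $w$, and together with $w$ it spans the plane. It thus determines $C_y$, and we obtain a generically finite map $\PP^3\dra\Fano(Z)$. This proves the claim.

Write $X=Z\cap Y$ with $Y\subset\PP^5$ of degree $d$. If (2) fails, we can spread out as in \S2, now taking $\Xc\subset S\times\PP^5$ to be the family of fourfolds $Y$. A component of the residual cycles gives an \'etale cover $E\to U\subset S\times\PP^3$ of degree $c\le 4$, and a map $h\colon E\to\Xc$ which is a submersion to the smooth locus of $W=\overline{h(E)}$. By the claim $\dim W>\dim S$, so $W$ has codimension $e\le 3$.

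Lemma \ref{fields} uses only homogeneity and (d). It therefore applies to $\PP^5$ and shows that $T_\Xc(1)$ is globally generated. As $\omega_\Xc=\Oc(d-6)$, we can form \eqref{form} with $e$ vector fields spanning the normal space of $W$ at one point of $h(E_u)$, and with $d-6-e\ge c-1$ linear forms. Choose the linear forms to be nonzero at that point and to have a product vanishing at the other $c-1$. This contradicts Lemma \ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The plane of any conic in $Z$ lies on exactly one quadric of the pencil, since the two equations of $Z$ become proportional on it. A curve of genus two receives no nonconstant map from $\PP^2$. So by (iii), the planes of the $C_y$ lie on one quadric $Q$ and belong to one family $\PP^3$. They are parameterized by a surface $B\subset\PP^3$, birational to the target of $\phi$.

We show that $\deg B=1$. Since $Q$ is smooth along $Z$, the incidence variety
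$$
I=\{(x,\Pi)\in X\times\PP^3\mid x\in\Pi\}
$$
is a $\PP^1$-bundle over $X$. It surjects onto $\PP^3$, because $\Pi\cap X$ is cut out in $\Pi$ by two equations. The pullback of $B$ is thus a divisor $D\subset I$ of degree $\deg B$ over $X$.

A component of $D$ dominating $X$ must dominate $B$, since otherwise $X$ would be covered by components of the conics $\Pi\cap Z$. The general fiber of $D\to B$ is $C_y\cap X$. It has length $2d$, and the graph of $\phi$ accounts for $\delta\ge 2d-2$ of this. So the graph has multiplicity one in $D$, and any other component dominating $B$ has degree at most $2$ over it. By Corollary \ref{CB} and Lemma \ref{collinear}, such a component cannot dominate $X$. Hence $\deg B=1$.

By (iii), there is a center $P\subset Q$ such that $\pi_P$ contracts the general fibers of $\phi$. As $\deg\pi_P\le 2d<2\delta$, the two maps are birationally equivalent. Finally, every line or plane conic in $Z$ lies in a center, so Lemma \ref{centers} gives the three values of $\irr(X)$.
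\end{proof}

\section{Open problems}

If a hypersurface $X\in|\Oc_\Quad(d)|$ of general type contains a line, then projection from that line has degree less than $d$. A dimension count shows that a general $X$ contains no line once $d\ge 2n-1$. This leaves one degree which our argument does not reach.

\begin{question}
Does Theorem A hold for $d=2n-1$?
\end{question}

For cubics of higher dimension, the residual points are expected to lie on conics, and the ambient variety is not homogeneous.

\begin{question}
Is there a version of Lemma \ref{fields} for conics which computes $\irr(X)$ for very general hypersurfaces of large degree in cubics of every dimension?
\end{question}

\end{document}
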